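\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}

\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{subsec}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{table}{section}

\newenvironment{myeq}
{\stepcounter{theorem}\begin{equation}\tag{\thetheorem}}
{\end{equation}}
\newenvironment{mysubsection}[1]
{\begin{subsec}\textbf{#1.}}
{\end{subsec}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uZ}{\underline{\mathbb{Z}}}
\newcommand{\HZ}{H\uZ}
\newcommand{\uB}{\underline{B}}
\newcommand{\uC}{\underline{C}}
\newcommand{\uF}{\underline{F}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uM}{\underline{M}}
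\newcommand{\uT}{\underline{T}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\tEG}{\widetilde{E}G}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Equivariant cohomology at large $C_p$-fixed points]{Equivariant cohomology with constant coefficients at large $C_p$-fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Basu and Ghosh which expresses the $RO(C_{p^n})$-graded cohomology of a point in terms of that over $C_{p^{n-1}}$, in gradings whose $C_p$-fixed dimension is far from zero. All the cases are read off from the Tate square, using the fact that the norm element of $C_{p^n}$ maps to $p$ times the norm element of $C_{p^n}/C_p$.
\end{abstract}

\maketitle

\section{Introduction}

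Ordinary equivariant cohomology is graded on virtual representations and takes values in Mackey functors, so that even the cohomology of a point is an intricate object. With constant coefficients $\uZ$, it is known for $C_p$ by the work of Stong and Lewis \cite{Lew88}, and for $C_{p^2}$ by the work of Zeng \cite{Zen17}.

This paper concerns the group $C_{p^n}$, with $p$ odd and $n\geq 2$, for which Basu and Ghosh found an inductive formula \cite[Theorem A and Table 4.1]{BG21}. Let $\uB$ be the quotient of $\uZ$ with value $\Z/|K|$ at the subgroup $K$ (written $\uB_{\overline{n},\emptyset}$ in \cite{BG21}), and let $\uZ^\ast$ be the kernel of $\uZ\to \uB$. The latter has value $\Z$ at every level, and identity transfers. Let $\Phi_p^\ast$ be the pullback of Mackey functors along $C_{p^n}\to C_{p^n}/C_p$, recalled in \S\ref{pullback}.

\begin{thma}[Basu--Ghosh]
Let $\alpha\in RO(C_{p^n})$ satisfy $|\alpha^{C_p}|\leq -2n+3$ or $|\alpha^{C_p}|\geq 2n$. Then there is an isomorphism of Mackey functors
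\[
\uH^\alpha_{C_{p^n}}(S^0;\uZ)\;\cong\; \Phi_p^\ast\big(\uH^{\alpha^{C_p}}_{C_{p^{n-1}}}(S^0;\uZ)\big)\oplus \uC(\alpha),
\]
with $\uC(\alpha)$ as in Table \ref{main-table}.
\end{thma}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|}
\hline
 & $|\alpha|<0$ & $|\alpha|=0$ & $|\alpha|>0$\\
\hline\hline
$|\alpha|$ even, \ $|\alpha^{C_p}|\leq -2n+2$ & $0$ & $\uZ$ & $\uB$\\
\hline
$|\alpha|$ odd, \ $|\alpha^{C_p}|\leq -2n+3$ & $0$ & -- & $0$\\
\hline
$|\alpha|$ even, \ $|\alpha^{C_p}|\geq 2n$ & $0$ & $\uZ^\ast$ & $0$\\
\hline
$|\alpha|$ odd, \ $|\alpha^{C_p}|\geq 2n+1$ & $\uB$ & -- & $0$\\
\hline
\end{tabular}
\vspace{.2cm}
\caption{The summand $\uC(\alpha)$.}
\label{main-table}
\end{table}

The proof in \cite{BG21} first establishes vanishing ranges. It then computes a special family of gradings by induction on $|\alpha^{C_p}|$, solving an extension problem at each step. Products carry the answer to other gradings, and Anderson duality gives the cases with $|\alpha^{C_p}|\geq 2n$.

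The proof here needs none of these steps. The Tate square reduces the theorem to showing that a single map $\tau$, with target $\uB$, is onto in one range and zero in the other. Both statements hold because $EC_{p^n}\to E(C_{p^n}/C_p)$ induces multiplication by $p^k$ on Bredon homology in degree $2k-1$, and on Bredon cohomology in degree $2k$. The targets are $\Z/p^{n-1}$ and $\Z/p^n$ respectively, which accounts for the two bounds in the theorem.

The tools are standard. The Tate square is due to Greenlees and May \cite{GM95}. It was applied to $\HZ$ by Greenlees for $C_2$ \cite{Gre17}, by Yan for $C_4$ \cite{Yan22}, and by Zeng \cite{Zen17}, whose use of it together with passage to quotient groups is the closest precedent for our method. The factor $p^k$ is the classical formula for inflation in the cohomology of cyclic groups, and is a form of the gold relation of \cite{HHR17}. Much is now known beyond the range of Theorem A. There are the chain-level descriptions of Ayala, Mazel-Gee and Rozenblyum \cite{AMR21} and of Dugger and Hazel \cite{DH26}, the induction theorems of Sikora and Yan \cite{SY23}, and the formulas in all gradings which Zhang \cite{Zha26} obtains by gluing $n$ Tate squares. We use none of these computations, and no result of \cite{BG21} is assumed.

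\begin{mysubsection}{Organization}
Section \ref{eqcoh} sets up the exact sequence of the Tate square. Section \ref{zmod} contains a splitting lemma for $\uB$, and the identification of the pullback. Theorem A is proved in Section \ref{large}.
\end{mysubsection}

\begin{notation}
We write $G=C_{p^n}$ and $Q=G/C_p$, fix a generator $g$ of $G$, and regard $RO(Q)$ as a subgroup of $RO(G)$. The virtual dimension of $\alpha$ is $|\alpha|$. It has the same parity as $|\alpha^{C_p}|$, since the non-trivial irreducible representations of $G$ are $2$-dimensional. We abbreviate $\uH^\alpha_G(S^0;\uZ)=\upi_0(S^\alpha\wedge\HZ)$ to $\uH^\alpha$.
\end{notation}

\section{Equivariant cohomology and the Tate square}\label{eqcoh}

For a $G$-CW complex $Y$ with cellular chain complex $C_\ast(Y)$, the Bredon homology and cohomology with coefficients in $\uZ$ are given, naturally in $Y$, by (see \cite[\S 3]{HHR16})
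\begin{myeq}\label{bredon}
\begin{aligned}
H_j^G(Y)&=\pi_j^G(Y_+\wedge\HZ)\cong H_j\big(C_\ast(Y)^G\big),\\
H^j_G(Y)&=\pi_{-j}^G F(Y_+,\HZ)\cong H^j\big(\Hom_G(C_\ast(Y),\Z)\big).
\end{aligned}
\end{myeq}
The orientation classes of \cite{HHR16} give the usual Thom isomorphism.

\begin{lemma}\label{thom}
Let $\alpha=V-W$, and let $K\leq G$ act trivially on $V$ and $W$. For $G$-CW complexes $Y$ whose isotropy groups lie in $K$, there are equivalences
\[
Y_+\wedge S^\alpha\wedge\HZ\simeq Y_+\wedge S^{|\alpha|}\wedge \HZ,\qquad
F(Y_+,S^\alpha\wedge\HZ)\simeq F(Y_+,S^{|\alpha|}\wedge\HZ),
\]
natural in $Y$.
\end{lemma}

\begin{proof}
As $|G|$ is odd, the fundamental cycle of $S^V$ is $G$-invariant. It therefore defines a map of $\HZ$-modules $u_V\colon S^{|V|}\wedge\HZ\to S^V\wedge\HZ$. Over $K$, this map is multiplication by $\pm1\in\pi_0^K\HZ$. The same applies to $W$, so that the $G$-maps
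\[
S^{V-W}\wedge\HZ\xleftarrow{\;u_V\;}S^{|V|-W}\wedge\HZ\xrightarrow{\;u_W\;}S^{|V|-|W|}\wedge\HZ
\]
are $K$-equivalences. The functors $Y_+\wedge-$ and $F(Y_+,-)$ take such maps to $G$-equivalences.
\end{proof}

\begin{mysubsection}{The Tate square}
The cofibre sequence $EG_+\to S^0\to\tEG$ gives a map of cofibre sequences
\[
\xymatrix@C=0.7cm@R=0.6cm{
EG_+\wedge\HZ\ar[r]\ar[d]^{\simeq} & \HZ\ar[r]\ar[d] & \tEG\wedge\HZ\ar[d]^{\tau}\\
EG_+\wedge F(EG_+,\HZ)\ar[r] & F(EG_+,\HZ)\ar[r]^-{\rho} & \tEG\wedge F(EG_+,\HZ)
}
\]
whose right square is a homotopy pullback \cite{GM95}. Let $\uL^\alpha$, $\uF^\alpha$ and $\uT^\alpha$ be the values of $\upi_0(S^\alpha\wedge-)$ on $\tEG\wedge\HZ$, $F(EG_+,\HZ)$ and $\tEG\wedge F(EG_+,\HZ)$ respectively. We obtain maps $\tau_\alpha\colon\uL^\alpha\to\uT^\alpha$ and $\rho_\alpha\colon\uF^\alpha\to\uT^\alpha$. Note that $\uL^\alpha(G/e)=0$, as $\tEG$ is non-equivariantly contractible.

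If $V^{C_p}=0$, then $G$ acts freely on $V\setminus\{0\}$, and so the inclusion $S^0\to S^V$ is an equivalence after smashing with $\tEG$. Since $\alpha-\alpha^{C_p}$ is a difference of such representations, there is an isomorphism of arrows
\begin{myeq}\label{periodic}
\big(\uL^\alpha\xrightarrow{\tau_\alpha}\uT^\alpha\big)\;\cong\;\big(\uL^\beta\xrightarrow{\tau_\beta}\uT^\beta\big),\qquad \beta=\alpha^{C_p}.
\end{myeq}

On the other hand, Lemma \ref{thom} with $K=e$ shows that $\rho_\alpha\cong\rho_{|\alpha|}$. At $G/K$, this is the canonical map $H^{|\alpha|}(K;\Z)\to\widehat H^{|\alpha|}(K;\Z)$ from group cohomology to Tate cohomology \cite{GM95}. For cyclic groups both vanish in odd degrees, and cup product with a generator of $\widehat H^2(G;\Z)$ identifies the Tate cohomology Mackey functors in all even degrees with $\widehat H^0(-;\Z)=\uB$ \cite[\S VI.9]{Bro82}. Thus $\uF^\alpha=\uT^\alpha=0$ for $|\alpha|$ odd, while for $|\alpha|$ even,
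\begin{myeq}\label{rho}
\big(\uF^\alpha\xrightarrow{\rho_\alpha}\uT^\alpha\big)\;\cong\;
\begin{cases}
0\to\uB & \text{if } |\alpha|<0,\\
\uZ\twoheadrightarrow\uB & \text{if } |\alpha|=0,\\
\uB\xrightarrow{=}\uB & \text{if } |\alpha|>0.
\end{cases}
\end{myeq}
For $|\alpha|$ even, the Mayer--Vietoris sequence of the square is therefore
\begin{myeq}\label{mv}
0\to\uH^\alpha\to\uL^\alpha\oplus\uF^\alpha\xrightarrow{\tau_\alpha-\rho_\alpha}\uT^\alpha\xrightarrow{\partial_\alpha}\uH^{\alpha+1}\to\uL^{\alpha+1}\to0.
\end{myeq}
By construction, $\partial_\alpha$ factors through the map $\upi_0(EG_+\wedge S^{\alpha+1}\wedge\HZ)\to\uH^{\alpha+1}$ induced by $EG\to\ast$.
\end{mysubsection}

\section{$\uZ$-modules \& their splittings}\label{zmod}

The Mackey functors in \eqref{mv} are $\uZ$-modules, being the homotopy of $\HZ$-modules. Hence they satisfy
\begin{myeq}\label{cohomological}
\tr_J^K\res_J^K(x)=\tr_J^K(1)\cdot x=[K:J]\,x \qquad\text{for } J\leq K\leq G.
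\end{myeq}

\begin{lemma}\label{split}
Let $\uM$ be a $\uZ$-module with $\uM(G/e)=0$. Then every epimorphism $\uM\to\uB$ and every monomorphism $\uB\to\uM$ splits.
\end{lemma}

\begin{proof}
By \eqref{cohomological} with $J=e$, the group $\uM(G/K)$ is killed by $|K|$. Given an epimorphism, lift $1\in\uB(G/G)$ to $x\in\uM(G/G)$. The maps $\Z/|K|\to\uM(G/K)$, $1\mapsto\res^G_K x$, commute with restrictions and Weyl actions, and by \eqref{cohomological} with transfers. They form a section.

Given a monomorphism, choose a retraction $r\colon\uM(G/G)\to\Z/p^n$ at the top level. This is possible because $\Z/p^n$ is injective as a module over itself. Use $\tr_K^G$ to identify $\uB(G/K)$ with the subgroup of $\Z/p^n$ killed by $|K|$. The transfers of $\uB$ become inclusions, and the restrictions become multiplication by the index. The maps $r\circ\tr_K^G\colon\uM(G/K)\to\uB(G/K)$ then commute with transfers and Weyl actions, and by \eqref{cohomological} with restrictions. They form a retraction.
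\end{proof}

\begin{mysubsection}{Pullback from the quotient}\label{pullback}
For a $\uZ$-module $\uM$ over $Q$, the $G$-Mackey functor $\Phi_p^\ast\uM$ has the groups and structure maps of $\uM$ on the orbits $G/K$ with $K\geq C_p$, viewed as orbits of $Q$. At $G/e$ it repeats the value $\uM(Q/e)$, with $\res^{C_p}_e=1$ and $\tr^{C_p}_e=p$. We need only the following formal case of \cite[Lemma 4.1]{BG21}, which we prove using the same adjunction.
\end{mysubsection}

\begin{lemma}\label{inflation}
If $\gamma\in RO(Q)$ and $|\gamma|\neq0$, then $\uH^\gamma\cong\Phi_p^\ast\big(\uH^\gamma_Q(S^0;\uZ)\big)$.
\end{lemma}

\begin{proof}
Inflation from $Q$-spectra to $G$-spectra is left adjoint to $C_p$-fixed points \cite[\S V.3]{MM02}. The $Q$-spectrum $(\HZ)^{C_p}$ is again $\HZ$, as its homotopy Mackey functors show. Thus for $K\geq C_p$,
\[
[G/K_+\wedge S^{-\gamma},\HZ]^G\cong[G/K_+\wedge S^{-\gamma},\HZ]^Q.
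\]
This respects the structure maps, because inflation preserves the maps of orbits and their transfers. At $G/e$, both Mackey functors in the statement vanish since $|\gamma|\neq0$.
\end{proof}

\section{Gradings with large $C_p$-fixed point dimension}\label{large}

View $EQ$ as a $G$-space with isotropy $C_p$, and let $f\colon EG\to EQ$ be a cellular $G$-map. The bounds in Theorem A come from the following computation.

\begin{lemma}\label{norm}
The map $f_\ast\colon H^G_{2k-1}(EG)\to H^G_{2k-1}(EQ)$ is zero for $k\geq n-1$, and the map $f^\ast\colon H_G^{2k}(EQ)\to H_G^{2k}(EG)$ is zero for $k\geq n$.
\end{lemma}

\begin{proof}
For the standard cell structures, $C_\ast(EG)$ and $C_\ast(EQ)$ are the periodic resolutions of $\Z$. The projection $q\colon\Z[G]\to\Z[Q]$ takes the norm element $N_G$ to $pN_Q$. Hence there is a chain map
\[
\xymatrix@C=0.9cm@R=0.7cm{
\Z[G]\ar[d]^{q} & \Z[G]\ar[l]_{1-g}\ar[d]^{q} & \Z[G]\ar[l]_{N_G}\ar[d]^{pq} & \Z[G]\ar[l]_{1-g}\ar[d]^{pq} & \Z[G]\ar[l]_{N_G}\ar[d]^{p^2q} & \cdots\ar[l]\\
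\Z[Q] & \Z[Q]\ar[l]_{1-g} & \Z[Q]\ar[l]_{N_Q} & \Z[Q]\ar[l]_{1-g} & \Z[Q]\ar[l]_{N_Q} & \cdots\ar[l]
}
\]
equal to $p^kq$ in degrees $2k$ and $2k+1$. It is $G$-chain homotopic to $C_\ast(f)$, since both lift the identity of $\Z$ from a free resolution to a resolution.

Now apply \eqref{bredon}, with $k\geq1$. The group $H^G_{2k-1}(EG)$ is generated by $N_G$, which maps to $p^{k-1}q(N_G)=p^kN_Q$ in $H^G_{2k-1}(EQ)\cong\Z/p^{n-1}$. The group $H_G^{2k}(EQ)$ is generated by the augmentation of $\Z[Q]$, which maps to $p^k$ times the augmentation of $\Z[G]$ in $H_G^{2k}(EG)\cong\Z/p^n$.
\end{proof}

\begin{prop}\label{tau}
Let $\beta\in RO(Q)$ have even dimension.\\
{\rm(a)} If $|\beta|\leq-2n+2$, then $\tau_\beta$ is onto.\\
{\rm(b)} If $|\beta|\geq2n$, then $\tau_\beta=0$.
\end{prop}

\begin{proof}
In $\uT^\beta\cong\uB$ the restrictions are surjective and the transfers are injective, so it is enough to check both statements at $G/G$. We factor $EG\to\ast$ through $f$, and apply Lemma \ref{thom} with $K=C_p$ to $EG$ and $EQ$.

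(a) Write $|\beta|=-2k$, so that $k\geq n-1$. At $G/G$, the map $\partial_\beta$ factors through
\[
\pi_0^G(EG_+\wedge S^{\beta+1}\wedge\HZ)\xrightarrow{f_\ast}\pi_0^G(EQ_+\wedge S^{\beta+1}\wedge\HZ).
\]
This is the map $H^G_{2k-1}(EG)\to H^G_{2k-1}(EQ)$, which is zero by Lemma \ref{norm}. As $\uF^\beta=0$, the sequence \eqref{mv} shows that $\tau_\beta$ is onto.

(b) Write $|\beta|=2k$, so that $k\geq n$. At $G/G$, the map $\uH^\beta\to\uF^\beta$ factors through
\[
\pi_0^GF(EQ_+,S^\beta\wedge\HZ)\xrightarrow{f^\ast}\pi_0^GF(EG_+,S^\beta\wedge\HZ).
\]
This is the map $H_G^{2k}(EQ)\to H_G^{2k}(EG)$, which is zero by Lemma \ref{norm}. Now $\rho_\beta$ is an isomorphism, and by \eqref{mv} each pair $(x,\rho_\beta^{-1}\tau_\beta x)$ with $x\in\uL^\beta(G/G)$ comes from $\uH^\beta(G/G)$. Its second coordinate must vanish, so $\tau_\beta x=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $|\alpha|$ be even and put $\beta=\alpha^{C_p}$. The gradings in the theorem are the $\alpha$ and $\alpha+1$ for which $|\beta|\leq-2n+2$ or $|\beta|\geq2n$. In these ranges Lemma \ref{inflation} identifies $\uH^\beta$ and $\uH^{\beta+1}$ with the pullbacks in the statement.

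Suppose $|\beta|\leq-2n+2$. By \eqref{periodic} and Proposition \ref{tau}, $\tau_\alpha$ is onto, and by Lemma \ref{split} it has a section $s$. The map $(x,y)\mapsto(x+s\rho_\alpha y,\,y)$ identifies $\ker\tau_\alpha\oplus\uF^\alpha$ with the kernel of $\tau_\alpha-\rho_\alpha$. Thus \eqref{mv} and \eqref{periodic} give
\[
\uH^\alpha\cong\ker\tau_\beta\oplus\uF^\alpha,\qquad \uH^{\alpha+1}\cong\uL^{\beta+1}.
\]
The case $\alpha=\beta$, in which $\uF^\beta=0$, shows that $\ker\tau_\beta\cong\uH^\beta$ and $\uL^{\beta+1}\cong\uH^{\beta+1}$. The values of $\uF^\alpha$ in \eqref{rho} now give the first two rows of Table \ref{main-table}.

Suppose $|\beta|\geq2n$. By \eqref{periodic} and Proposition \ref{tau}, $\tau_\alpha=0$. Then \eqref{mv} gives $\uH^\alpha\cong\uL^\alpha\oplus\ker\rho_\alpha$, and an exact sequence
\[
0\to\coker\rho_\alpha\to\uH^{\alpha+1}\to\uL^{\alpha+1}\to0.
\]
This splits by Lemma \ref{split}, because $\coker\rho_\alpha$ is $0$ or $\uB$, and $\uH^{\alpha+1}(G/e)=0$. Thus
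\[
\uH^\alpha\cong\uL^\beta\oplus\ker\rho_\alpha,\qquad \uH^{\alpha+1}\cong\uL^{\beta+1}\oplus\coker\rho_\alpha.
\]
The case $\alpha=\beta$, in which $\rho_\beta$ is an isomorphism, shows that $\uL^\beta\cong\uH^\beta$ and $\uL^{\beta+1}\cong\uH^{\beta+1}$. By \eqref{rho}, $\ker\rho_\alpha$ is $\uZ^\ast$ if $|\alpha|=0$, $\coker\rho_\alpha$ is $\uB$ if $|\alpha+1|<0$, and they vanish otherwise. These are the last two rows of the table.
\end{proof}

\begin{rmk}
The assumption that $p$ is odd was used only to orient representations, and to see that $|\alpha|-|\alpha^{C_p}|$ is even. For $G=C_{2^n}$ with $n\geq2$, the complement of $V^{C_2}$ in a representation $V$ is a sum of rotation planes. It is therefore even-dimensional, and $V^{C_2}$ is orientable whenever $V$ is. So the same proof gives Theorem A at $p=2$ for all differences $\alpha$ of orientable representations.
\end{rmk}

\end{document}
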